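\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\widehat{E}}
\newcommand{\ovk}{\overline{\kappa}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The canonical cover of an exceptional $\Q$-homology plane]
{The canonical cover of an exceptional singular $\Q$-homology plane}
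\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14R05; Secondary: 14J17, 14J26}
\keywords{Homology plane, canonical cover, del Pezzo surface}

\begin{abstract}
We give a short proof of Palka's theorem that there are exactly two exceptional singular
$\Q$-homology planes. The canonical cover of such a plane is the complement of an elliptic curve in
a del Pezzo surface. The Lefschetz formula shows that the cover is unramified, and Noether's formula
then determines its degree and its singularities. The two planes are cyclic quotients of open subsets
of the cubic $x_1x_2x_3=w^3$ and of the quartic $x_1x_3=x_2x_4=w^2$.
\end{abstract}

\maketitle

The ground field is $\C$.

\section{Main result}

A \emph{$\Q$-homology plane} is a normal algebraic surface with the rational cohomology of a point.
When its smooth locus is not of general type, this locus usually carries a $\C^1$- or a
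$\C^*$-ruling, that is, a morphism onto a curve with general fiber $\C^1$ or $\C^*$. One then studies
the surface through the degenerate fibers. We are concerned with the planes to which this method does
not apply.

\begin{definition}
Let $S'$ be a $\Q$-homology plane with smooth locus $S_0$. We call $S'$ \emph{exceptional} if
$\ovk(S_0)\leq 1$ and $S_0$ has no $\C^1$-ruling and no $\C^*$-ruling.
\end{definition}

\begin{definition}
A normal surface singularity is called \emph{topologically rational} if the exceptional divisor of
one of its resolutions is a tree of smooth rational curves.
\end{definition}

The three smooth exceptional planes were found by Fujita \cite[\S 8]{Fujita}. The singular ones were
classified by Palka \cite{Palka}, whose theorem we reprove.

\begin{theorem}\label{thm:main}
Exceptional singular $\Q$-homology planes with topologically rational singularities form exactly two
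isomorphism classes. Each of the two surfaces has Kodaira dimension zero, as does its smooth locus,
and has a single singular point. This point is of type $A_1$ on one surface and of type $A_2$ on the
other.
\end{theorem}

The proof provides equations. With $\zeta=e^{2\pi i/3}$, the surfaces are
\[
\{x_1x_2x_3=w^3,\ \zeta x_1+\zeta^2x_2+x_3\neq0\}/\Z_3,\qquad
\{x_1x_3=x_2x_4=w^2,\ ix_1-x_2-ix_3+x_4\neq0\}/\Z_4,
\]
where the coordinates are homogeneous and the groups permute the $x_k$ cyclically.

The proof in \cite{Palka} uses the logarithmic Bogomolov--Miyaoka--Yau inequality and Fujita's list
of boundaries in Kodaira dimension zero. It reduces the problem to thirteen weighted graphs, treats
ten of them by studying the singular fibers of suitable $\PP^1$-rulings, and relates the two surviving
cases to plane configurations of lines and conics. Palka later removed the assumption on the
singularities \cite{Palka-I} (see also Remark \ref{rem:toprat}) and observed, using the classification,
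that both surfaces are quotients of Fujita's smooth planes \cite{Palka-survey}. For related results
on minimal models of open surfaces of Kodaira dimension zero see \cite{Kojima}.

We need no Bogomolov--Miyaoka--Yau inequality, no list of boundaries and no analysis of singular
fibers. In section \ref{s:basic} we complete $S'$ by a single curve $B$ with $K+B\sim_\Q0$. In
section \ref{s:cover} we pass to the cyclic cover, of degree $n$ say, on which $K+B$ becomes trivial.
It is a del Pezzo surface. The key step is Proposition \ref{prop:free}: by comparing the
multiplicities of two characters in cohomology we find that the cover is unramified over all of $S'$,
including the singular points. Noether's formula then reads
\[
d+n(1+\mu)=12,
\]
where $d$ is the degree of the del Pezzo surface and $\mu$ is the number of exceptional curves in the
minimal resolution of $S'$. This leads at once to a cubic or a quartic surface, whose equations we
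find in section \ref{s:constructions}.

Some ingredients are not new. Lemma \ref{lem:topology}, the use of an invertible function in Lemma
\ref{lem:N} and the $\C^*$-rulings in Proposition \ref{prop:completion} are adapted from
\cite[\S\S 3--4]{Palka}, and the argument for affineness is due to Fujita \cite[2.4]{Fujita}. Lemma
\ref{lem:kappa} is known (cf.\ \cite[3.1]{KR}, \cite{Palka-survey}), and the normal forms in Lemma
\ref{lem:forms} are classical (cf.\ \cite[Ch.~8, 9]{Dolgachev}). We prove all of these below.
Canonical covers are a standard tool for surfaces with torsion log canonical class, see for instance
\cite{Zhang}, \cite{GLM}.

\tableofcontents

\section{Preliminaries}

We list the general results used in the proof. Unless stated otherwise, (co)homology has rational
coefficients. We write $\chi$ for the topological Euler characteristic and abbreviate `simple normal
crossing' to `snc'.

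\subsection{Kodaira dimension and rulings}

The logarithmic Kodaira dimension of a smooth surface $V$ is $\ovk(V)=\kappa(K_{\ov V}+\Delta)$, where
$\ov V$ is a smooth completion with snc boundary $\Delta$. If the reduced boundary $\Delta$ is not
snc, pushing forward from a log resolution still gives $\ovk(V)\leq\kappa(K_{\ov V}+\Delta)$. Finite
\'etale covers do not change $\ovk$ \cite[Ch.~11]{Iitaka}. The Kodaira dimension of a singular surface
is that of its resolution.

\begin{proposition}\label{prop:structure}
Let $V$ be a smooth surface containing no complete curves.
\begin{enumerate}[(i)]
\item \cite{Kawamata-add} If $V\to\Gamma$ is a dominant morphism to a smooth curve and $F$ is a
component of a general fiber, then $\ovk(V)\geq\ovk(F)+\ovk(\Gamma)$.
\item \cite[2.3]{Kawamata-class} If $\ovk(V)=1$, then $V$ is $\C^*$-ruled.
\item \cite{MT}, \cite[\S 2.5]{Miyanishi} If $\ovk(V)=-\infty$ and the boundary of $V$ is not negative
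definite, then some open subset of $V$ is isomorphic either to $\C^1\times\Gamma$ for a curve $\Gamma$,
or to the complement of a finite set in $\C^2/\Lambda$ for a finite group $\Lambda<GL(2,\C)$.
\end{enumerate}
\end{proposition}

If in (i) we have $\ovk(V)\leq0\leq\ovk(\Gamma)$, then $F\cong\C^1$ or $\C^*$, so the Stein
factorization is a $\C^1$- or a $\C^*$-ruling of $V$. Recall also that on a smooth projective surface
a \emph{$0$-curve}, i.e.\ a smooth rational curve with self-intersection zero, is a fiber of a
$\PP^1$-ruling \cite[V.4.3]{BHPV}.

\subsection{Minimal models}\label{ss:mmp}

Let $X$ be a normal projective surface and $B$ a reduced divisor, such that $(X,B)$ is log canonical
and $\kappa(K_X+B)\geq0$. After finitely many contractions of curves on which the log canonical divisor
is negative, this divisor becomes semiample \cite[1.1]{Fujino}. Its Kodaira dimension does not change.
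If the pair is divisorially log terminal (dlt) along a contracted curve, then the new pair is dlt at the
image of that curve \cite[3.44]{KM}.

Suppose $(X,B)$ is dlt along $B$. Then the components of $B$ are smooth, and at a point $p\in B$ the
pair is analytically isomorphic to
\begin{equation}\label{eq:dlt}
(\C^2,\{xy=0\})\quad\text{or}\quad(\C^2,\{x=0\})/\Z_{m_p},\quad m_p\geq1,
\end{equation}
where the group acts diagonally, and freely off the origin \cite[\S 3.3]{Kollar}. For a rational
component $B_1$ of $B$, with $\beta(B_1)=B_1\cdot(B-B_1)$, the adjunction formula is
\begin{equation}\label{eq:adjunction}
(K_X+B)\cdot B_1=-2+\beta(B_1)+\sum_{p\in B_1\cap\Sing X}\Big(1-\frac1{m_p}\Big).
\end{equation}

\subsection{Del Pezzo surfaces}

\begin{proposition}[{\cite[2.2, 4.4]{HW}}]\label{prop:HW}
Let $Y$ be a normal projective surface with $-K_Y$ Cartier and ample, and let $\wt Y$ be its minimal
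resolution. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\wt Y$ is a $\PP^1$-bundle over an elliptic curve, and $\wt Y\to Y$ is the contraction of a
section.
\item $Y$ is rational and has at most Du Val singularities. If $K_Y^2=3$ or $4$, then $|-K_Y|$ embeds
$Y$ as a cubic in $\PP^3$ or as a complete intersection of two quadrics in $\PP^4$, respectively.
\end{enumerate}
\end{proposition}

In case (ii) the exceptional curves of $\wt Y\to Y$ form rational trees and are independent in
homology. Hence $H^1(Y)=H^3(Y)=0$, and the number of these curves equals
$b_2(\wt Y)-b_2(Y)=\chi(\wt Y)-\chi(Y)$.

\subsection{The Lefschetz formula}

If $h$ is an automorphism of finite order of a projective variety $Z$, with fixed locus $Z^h$, then
\begin{equation}\label{eq:Lefschetz}
\chi(Z^h)=\sum_j(-1)^j\tr\big(h^*\,|\,H^j(Z)\big).
\end{equation}
This is Hopf's trace formula for an invariant triangulation, so $Z$ need not be smooth.

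\section{Basic properties of $S'$}\label{s:basic}

In this section and the next, $S'$ is an exceptional singular $\Q$-homology plane with topologically
rational singularities, and $S_0$ is its smooth locus. Choose a normal completion $\ov S'$ of $S'$
whose boundary $D$ is an snc-divisor lying in the smooth locus. Let $\epsilon\colon\ov S\to\ov S'$ be a
resolution whose exceptional divisor $\E$ is a disjoint union of rational snc-trees, and put
$S=\ov S-D$. The surface $\ov S$ is projective, $\E$ is negative definite, and $S_0=\ov S-D-\E$.

\begin{lemma}\label{lem:topology}\
\begin{enumerate}[(i)]
\item $D$ is a connected tree of rational curves.
\item Every curve in $S'$ is the zero set of a regular function.
\item $D$ is the support of an effective ample divisor on $\ov S'$. In particular, $S'$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S'$ is $\Q$-acyclic, the Leray spectral sequence gives $H^j(S)\cong H^j(\E)$ for $j>0$. By
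duality $H^j(\ov S,S)\cong H_{4-j}(D)$. So for $j>0$ we have exact sequences
\[
H_{4-j}(D)\to H^j(\ov S)\to H^j(\E)\to H_{3-j}(D)\to H^{j+1}(\ov S)\to H^{j+1}(\E).
\]
For $j=3$ we see that $D$ is nonempty and connected. For $j=1$ we get $H^1(\ov S)=0$, hence also
$H^3(\ov S)=0$. Take $j=2$. By negative definiteness, the span of the components of $\E$ in
$H^2(\ov S)$ maps isomorphically onto $H^2(\E)$. It follows that $H_1(D)=0$, which proves (i), and that
the components of $D+\E$ span $H^2(\ov S)$. As $H^1(\ov S)=0$, every divisor on $\ov S$ is therefore
$\Q$-linearly equivalent to a $\Q$-divisor supported on $D+\E$. Since $S'$ is normal, this proves (ii).

(iii) Take an ample divisor $H_D+H_E$ on $\ov S$, with $H_D$ supported on $D$ and $H_E$ on $\E$. The
divisor $H_E$ is positive on all components of $\E$, so $H_E\leq0$ by negative definiteness. Hence
$H_D\cdot L>0$ for every irreducible curve $L\nsubseteq\E$, and in particular every such curve meets
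$D$. The positive part $A$ of $H_D$ is nonzero and is positive on each of its own components. This
property persists when we add to $A$ a small positive multiple of an adjacent component of $D$. As $D$
is connected, we can reach $\Supp A=D$. Then $A$ is ample on $\ov S'$ by the Nakai--Moishezon criterion.
\end{proof}

\begin{remark}\label{rem:toprat}
Topological rationality serves only to give $H^1(\ov S)=0$, and this holds for arbitrary normal
singularities. Indeed, the components of $D+\E$ span $H^2(\ov S)$ in any case, so $p_g(\ov S)=0$ and
$S_0$ contains no complete curves. If $H^1(\ov S)\neq0$, then the Albanese image of $\ov S$ is a curve of
positive genus, and $S_0$ is $\C^1$- or $\C^*$-ruled by Proposition \ref{prop:structure}(i),(ii). So our
proof also gives the version of Theorem \ref{thm:main} obtained in \cite{Palka-I}.
\end{remark}

\begin{lemma}\label{lem:kappa}
$\ovk(S_0)=0$.
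\end{lemma}

\begin{proof}
By Proposition \ref{prop:structure}(ii) we only have to exclude $\ovk(S_0)=-\infty$. In that case let
$V_0\subseteq S_0$ be the open set given by \ref{prop:structure}(iii). Suppose
$V_0\cong\C^1\times\Gamma$. The lines $\C^1\times\{t\}$ are closed in the affine surface $S'$, so their
pencil has no base points and defines a $\C^1$-ruling of $S_0$, a contradiction. Thus $V_0$ is the
complement of a finite set in $\C^2/\Lambda$. It has no nonconstant invertible functions, so $S'-V_0$ is
finite by Lemma \ref{lem:topology}(ii). Hence the normal affine surfaces $S'$ and $\C^2/\Lambda$ have the
same ring of functions. Then $S_0\cong(\C^2-\{0\})/\Lambda$ is $\C^*$-ruled over $\PP^1/\Lambda$, again a
contradiction.
\end{proof}

We can now write $K_{\ov S}+D+\E\sim_\Q N$, where $N$ is an effective $\Q$-divisor with $\kappa(N)=0$.

\begin{lemma}\label{lem:N}
$N$ is supported on $D+\E$.
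\end{lemma}

\begin{proof}
Suppose $L\nsubseteq D+\E$ is a component of $N$. Then $\ovk(S_0-L)\leq\kappa(N+L)=\kappa(N)=0$. By
Lemma \ref{lem:topology}(ii) there is a function $f\colon S_0\to\C^1$ with zero set $L\cap S_0$. Applying
Proposition \ref{prop:structure}(i) to $f\colon S_0-L\to\C^*$, we see that the components of a general
fiber of $f$ are isomorphic to $\C^1$ or $\C^*$. So the Stein factorization of $f\colon S_0\to\C^1$ is a
$\C^1$- or a $\C^*$-ruling of $S_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:completion}
There are a normal projective surface $X$ and an ample irreducible curve $B\subseteq X$, such that
$X-B=S'$, the pair $(X,B)$ is dlt along $B$, and $K_X+B\sim_\Q0$.
\end{proposition}

\begin{proof}
Write $N=N_D+N_E$, with summands supported on $D$ and on $\E$. Then $K_{\ov S'}+D\sim_\Q N_D$ is
$\Q$-Cartier and $\epsilon^*(K_{\ov S'}+D)=K_{\ov S}+D+\E-N_E$, so $(\ov S',D)$ is log canonical. Let
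$(X,B)$ be its minimal model as in \S\ref{ss:mmp}. Only components of $N_D$ get contracted, so $(X,B)$ is
dlt along the image of $D$. The divisor $K_X+B$ is semiample of Kodaira dimension zero, hence
$K_X+B\sim_\Q0$. The direct image $A$ of the ample divisor of Lemma \ref{lem:topology}(iii) is ample by
the Nakai--Moishezon criterion. So $D$ is not contracted to a point, $X-B=S'$, and $B=\Supp A$ is a
connected tree of smooth rational curves.

All these properties survive the contraction of a $(-1)$-curve in $B$ which lies in the smooth locus of
$X$ and has $\beta=2$. We may therefore assume that there is no such curve. It remains to show that $B$ is
irreducible. Suppose it is not. Since $A\cdot B>0$, some component $B_1$ satisfies
$B_1^2+\beta(B_1)=B_1\cdot B>0$. By \eqref{eq:adjunction} either
\begin{enumerate}[(a)]
\item $\beta(B_1)=2$ and $X$ is smooth along $B_1$, or
\item $\beta(B_1)=1$ and $B_1$ contains exactly two singular points of $X$, both of type $A_1$.
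\end{enumerate}
In both cases $B_1^2$ is an integer, and in case (a) it is not $-1$. So $B_1^2\geq0$. Blow up a point
where $B_1$ meets the rest of the boundary, and repeat until $B_1^2=0$. Then pass to the minimal
resolution. In case (a) the curve $F=B_1$ is a $0$-curve. In case (b) the curve $B_1$ becomes a
$(-1)$-curve meeting two $(-2)$-curves $R_1,R_2$, and $F=R_1+2B_1+R_2$ is the total transform of a
$0$-curve. In either case $F$ is a fiber of a $\PP^1$-ruling, and its intersection number with the reduced
boundary of $S_0$ is two. Thus $S_0$ is $\C^*$-ruled, a contradiction.
\end{proof}

\section{The canonical cover}\label{s:cover}

Let $n$ be the least positive integer with $n(K_X+B)\sim0$. Write $K_X=\dv\eta$ for a rational $2$-form
$\eta$, and $n(K_X+B)=\dv f$. The \emph{canonical cover} $\pi\colon Y\to X$ is the normalization of $X$ in
the field $\C(X)(f^{1/n})$. By the minimality of $n$ it is Galois with group $G\cong\Z_n$. It is \'etale
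over the smooth locus of $X$, because there $f$ is locally an $n$-th power times a unit. Put
\[
C=\pi^*B,\qquad U=Y-C,\qquad\omega=f^{-1/n}\pi^*\eta .
\]
Then $S'=U/G$ and $\dv\omega=-C$. Moreover, $h^*\omega=\psi(h)\omega$ for $h\in G$, where
$\psi\colon G\to\C^*$ is an \emph{injective} character. Let $\wt Y$ be the minimal resolution of $Y$.

\begin{lemma}\label{lem:cover}\
\begin{enumerate}[(i)]
\item $C$ is a smooth elliptic curve contained in the smooth locus of $Y$, and the character $\psi$ occurs
in $H^1(C,\C)$. In particular, $n\in\{1,2,3,4,6\}$.
\item $-K_Y\sim C$ is ample, and $Y$ is rational with at most Du Val singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a point $p\in B$ the pair $(X,B)$ has the second form in \eqref{eq:dlt}. Hence at a point over $p$
the pair $(Y,C)$ is the quotient of $(\C^2,\{x=0\})$ by a subgroup of $\Z_{m_p}$. This subgroup preserves the
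pullback of $\omega$, which is a unit times $x^{-1}dx\wedge dy$. So it acts trivially on $y$, and is therefore
trivial. Thus $Y$ and $C$ are smooth along $C$. The curve $C$ is ample, hence connected. The residue of
$\omega$ is a nowhere vanishing holomorphic $1$-form on $C$, on which $G$ acts by $\psi$. So $C$ is elliptic,
and a primitive $n$-th root of unity is an eigenvalue of an automorphism of $H^1(C,\Z)\cong\Z^2$. This gives
the restriction on $n$.

(ii) By (i) Proposition \ref{prop:HW} applies. Suppose that $\wt Y$ is a $\PP^1$-bundle over an elliptic
curve, with a section $C_0$ contracted to a singular point $v\in Y$. Adjunction on $C_0$ gives
$-K_{\wt Y}\sim C+C_0$, so $C$ is a section too. We obtain a $\C^*$-bundle $U-\{v\}\to C$. It is
$G$-equivariant, since the fibers are the only rational curves on $\wt Y$. The group $G$ acts faithfully on
$C$ by (i), and $\pi^{-1}(S_0)$ is the complement of a finite set in $U-\{v\}$. Hence the induced map
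$S_0\to C/G$ is a $\C^*$-ruling, a contradiction.
\end{proof}

\begin{proposition}\label{prop:free}
The group $G$ acts freely on $U$.
\end{proposition}

\begin{proof}
Consider the representation $M=H^2(Y,\C)\oplus H^1(C,\C)$ of $G$. Since $H^1(Y)=H^3(Y)=0$, formula
\eqref{eq:Lefschetz} gives
\[
\chi(U^h)=\chi(Y^h)-\chi(C^h)=\tr(h^*\,|\,M)\quad\text{for all }h\in G.
\]
The cohomology of $X$ and of $B$ is the invariant part of the cohomology of $Y$ and of $C$. So the trivial
character occurs in $M$ with multiplicity $\chi(X)-\chi(B)=\chi(S')=1$. By Lemma \ref{lem:cover}(i) the
multiplicity of $\psi$ is at least $1$. The difference of the two multiplicities is
\[
\frac1n\sum_{h\neq1}\chi(U^h)\,\big(\operatorname{Re}\psi(h)-1\big)\geq0 .
\]
For $h\neq1$ we have $\operatorname{Re}\psi(h)<1$, and $U^h$ is a finite set because it lies over $\Sing S'$.
Hence all these sets are empty.
\end{proof}

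\begin{corollary}\label{cor:numbers}
$S'$ has exactly one singular point. Either it is of type $A_2$ and $n=K_Y^2=3$, or it is of type $A_1$ and
$n=K_Y^2=4$. The surface $Y$ has $n$ singular points of the same type, and $G$ permutes them transitively.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:free} the map $U\to S'$ is \'etale of degree $n$. So the singular points of $S'$ are
Du Val, and each has $n$ preimages of the same type. Moreover,
\[
2+b_2(Y)=\chi(Y)=\chi(U)+\chi(C)=n,
\]
hence $n\in\{3,4,6\}$. Put $d=K_Y^2\geq1$, and let $\mu\geq1$ be the number of exceptional curves in the
minimal resolution of $S'$. Noether's formula $K_{\wt Y}^2+\chi(\wt Y)=12$ becomes
\[
d+n(1+\mu)=12,
\]
so $(n,\mu,d)$ is $(4,1,4)$, $(3,2,3)$ or $(3,1,6)$. For $n=4$ we are done.

For $n=3$ we have $b_2(Y)=1$, so $K_{\wt Y}$ and the exceptional curves span a sublattice of finite index in
the unimodular lattice $H^2(\wt Y,\Z)$. The absolute value of its discriminant is therefore a square. If the
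singularities of $S'$ are $A_1$, $2A_1$ or $A_2$, this value is $6\cdot2^3$, $3\cdot2^6$ or $3\cdot3^3$
respectively. Only the last number is a square.
\end{proof}

\section{Constructions}\label{s:constructions}

We first construct two exceptional planes, and then identify the covers of Corollary \ref{cor:numbers} with
the surfaces used in the construction.

\begin{construction}\label{con}
Let $n\in\{3,4\}$. In $\PP^n$, with coordinates $w$ and $x_k$ for $k\in\Z_n$, put
\[
Y_3=\{x_1x_2x_3=w^3\},\qquad Y_4=\{x_1x_3=x_2x_4=w^2\}.
\]
Let $p_k$ be the point at which only $x_k$ is nonzero. The charts $x_k=1$ cover $Y_n$ and identify it locally
with $\{x_{k-1}x_{k+1}=w^3\}$ for $n=3$ and with $\{x_{k-1}x_{k+1}=w^2\}$ for $n=4$. So the singular points of
$Y_n$ are the $p_k$, of type $A_2$ and $A_1$ respectively. By adjunction, hyperplane sections of $Y_n$ are
anticanonical. The section $P=\{w=0\}$ is a reduced $n$-gon whose sides are the lines $p_kp_{k+1}$. Its
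complement $T$ is a torus, on which the functions $u_k=x_k/w$ are characters and $u_1,u_2$ are coordinates.

Define an automorphism $\sigma$ of $Y_n$ by $\sigma^*x_k=x_{k+1}$, $\sigma^*w=w$. Choose a primitive $n$-th
root of unity $\zeta$ and put $\ell=\sum_k\zeta^kx_k$, so that $\sigma^*\ell=\zeta^{-1}\ell$. Let
\[
C_n=Y_n\cap\{\ell=0\},\qquad U_n=Y_n-C_n,\qquad S'_n=U_n/\langle\sigma\rangle .
\]
The substitution $x_k\mapsto x_{-k}$ preserves $Y_n$, normalizes $\langle\sigma\rangle$ and replaces $\zeta$
by $\zeta^{-1}$. So up to isomorphism $S'_n$ does not depend on $\zeta$.
\end{construction}

\begin{lemma}\label{lem:existence}
$S'_n$ is an exceptional $\Q$-homology plane with a single singular point, of type $A_2$ for $n=3$ and $A_1$
for $n=4$. Both $S'_n$ and its smooth locus have Kodaira dimension zero.
\end{lemma}

\begin{proof}
\emph{The curve $C_n$.} The hyperplane $\ell=0$ contains no $p_k$, so it is transversal to the sides of $P$,
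and $C_n$ is smooth at the points of $C_n\cap P$. On $T$ the equation of $C_n$ is $\sum y_k=0$, where
$y_k=\zeta^ku_k$. At a critical point of $\sum y_k$ we have $y_1=y_2=y_3$ if $n=3$. If $n=4$, we have $y_1=y_3$
and $y_2=y_4$, so $y_1^2=1$ and $y_2^2=-1$. In both cases $\sum y_k\neq0$ at such a point. Thus $C_n$ is smooth,
and it is an elliptic curve by adjunction.

\emph{Singularities.} A nontrivial power of $\sigma$ rotates the polygon $P$, so it fixes no point of $P$. It
multiplies the function $\ell/w$ by a constant different from $1$, so its fixed points in $T$ lie on $C_n$.
Hence $U_n\to S'_n$ is \'etale, and the only singular point of $S'_n$ is the common image of the $p_k$.

\emph{Acyclicity.} We have $\chi(U_n)=\chi(T)+\chi(P)-\chi(C_n)=n$, so $\chi(S'_n)=1$. The minimal resolution
$\wt Y_n$ is rational and $C_n$ is irreducible, so $H^1(\wt Y_n-C_n)=0$. Since
$H^1(S'_n)\subseteq H^1(U_n)\subseteq H^1(\wt Y_n-C_n)$, we get $b_1(S'_n)=0$. The surface $S'_n$ is affine, so
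$b_j(S'_n)=0$ for $j>2$. Now $\chi(S'_n)=1$ gives $b_2(S'_n)=0$.

\emph{Kodaira dimension.} Let $E$ be the exceptional divisor of $\wt Y_n\to Y_n$. Since $K_{\wt Y_n}+C_n\sim0$
and $\kappa(E)=0$, both $\wt Y_n-C_n$ and $U_0=\wt Y_n-C_n-E$ have $\ovk=0$. They are finite \'etale covers of
the minimal resolution and of the smooth locus of $S'_n$, respectively.

\emph{Absence of rulings.} Suppose the smooth locus of $S'_n$ has a $\C^1$- or a $\C^*$-ruling. Pull it back to
$U_0$ and extend it to a morphism $Z\to\Gamma$, where $\rho\colon Z\to Y_n$ is a resolution which is an
isomorphism over $U_0$. The surface $Z$ is an iterated blowup of $\wt Y_n$ and $C_n$ is smooth, so the proper
transform $C'$ of $C_n$ satisfies $K_Z+C'\sim R$ with $R$ effective. Let $F$ be a general fiber of $Z\to\Gamma$
and $F_1$ any of its components. The curve $F_1\cap U_0$ is a finite \'etale cover of $\C^1$ or $\C^*$. So $F_1$
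is a $0$-curve whose intersection number with the reduced divisor $Z-U_0$ is at most two. But
$C'\cdot F_1=2+R\cdot F_1\geq2$. Therefore $F$ meets no exceptional curve of $\rho$, and $\rho(F)$ is a
$\sigma$-invariant curve with $\rho(F)^2=0$. On the other hand, $T$ has trivial class group, so $\rho(F)$ is
linearly equivalent to a combination of the sides of $P$. Summing over the powers of $\sigma$ we get
$n\rho(F)\sim aP$ for some integer $a$, necessarily positive. Since $P$ is ample, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $Y$ be either a normal cubic surface in $\PP^3$ with exactly three singular points, all of type $A_2$, or a
normal complete intersection of two quadrics in $\PP^4$ with exactly four singular points, all of type $A_1$.
Then $Y$ is projectively equivalent to $Y_3$ or to $Y_4$, respectively.
\end{lemma}

\begin{proof}
Consider the cubic. Its singular points are not collinear, for otherwise the partial derivatives of its equation
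would vanish on the whole line. So we may assume that they are $p_1,p_2,p_3$. The equation then has degree at
most one in each $x_k$. It contains the monomial $x_1x_2x_3$, since it is not divisible by $w$. Substitutions
$x_k\mapsto x_k+a_kw$ bring it to the form
\[
x_1x_2x_3+w^2(b_1x_1+b_2x_2+b_3x_3)+cw^3=0 .
\]
If $b_k\neq0$, then $p_k$ is of type $A_1$. So all $b_k$ vanish. Then $c\neq0$, and we rescale $w$.

Consider the quartic, and the pencil of quadrics containing it. A singular point $p\in Y$ has embedding dimension
three, so exactly one member $Q_p$ of the pencil is singular at $p$. No member is singular at a smooth point of
$Y$. By Bertini's theorem a general member $Q$ is therefore smooth, so the discriminant of the pencil is a nonzero
binary quintic. In a basis starting with $p$, the matrix of $Q_p+tQ$ has zero in the upper left corner, and its
first row and column are divisible by $t$. So $Q_p$ is a multiple root of the discriminant, and there are at most
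two distinct quadrics $Q_p$.

Each $Q_p$ has rank at least three, because $Y$ is irreducible and spans $\PP^4$. So its singular locus is a point
or a line. Such a line is not contained in $Y$, which has isolated singularities, so it meets $Y$ in at most two
points. Hence there are exactly two quadrics $Q_p$, each singular along a line through two of the four singular
points. These lines are disjoint, since no point is singular on two members of the pencil. So we may assume that
they are $p_2p_4$ and $p_1p_3$, with $\Sing Y=\{p_1,\dots,p_4\}$. The first quadric is then a nondegenerate form in
$x_1,x_3,w$ without the terms $x_1^2,x_3^2$, and the second is such a form in $x_2,x_4,w$. Substitutions
$x_k\mapsto a_kx_k+b_kw$ turn their equations into $x_1x_3=w^2$ and $x_2x_4=w^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:existence} the surfaces $S'_3$ and $S'_4$ have all the required properties, and their
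singularities distinguish them. Let $S'=(Y-C)/G$ be any exceptional singular $\Q$-homology plane with
topologically rational singularities, in the notation of section \ref{s:cover}. By Corollary \ref{cor:numbers},
Proposition \ref{prop:HW}(ii) and Lemma \ref{lem:forms} we may assume that $Y=Y_n$, where $n=|G|\in\{3,4\}$. It
remains to identify $G$ and $C$.

The embedding is given by $|-K_Y|$, so $G$ acts linearly. It preserves the hyperplane $w=0$ spanned by the singular
points, hence also $P$ and $T$. Being cyclic of order $n$ and transitive on the vertices of $P$, it has a generator
$g$ which permutes the sides in the same way as $\sigma$. Then $g^*u_k$ and $\sigma^*u_k$ have the same divisor, so
there is $c\in T$ with $g(t)=c\,\sigma(t)$ for all $t\in T$. The endomorphism $t\mapsto t\,\sigma(t)^{-1}$ of $T$ has
the finite kernel $\{u_1=\dots=u_n\}$, so it is surjective. Thus $g$ has a fixed point in $T$. Translations of $T$
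extend to diagonal automorphisms of $Y_n$, so we may move this point to the unit element. Then $g=\sigma$.

The form $\omega_0=d\log u_1\wedge d\log u_2$ is $\sigma$-invariant. It is regular on $T$ and has at most simple
poles along $P\sim-K_Y$, so $\dv\omega_0=-P$. The anticanonical curve $C$ is cut out by a linear form
$\lambda=aw+\sum a_kx_k$, and comparing divisors we see that $\omega$ is a constant multiple of
$(w/\lambda)\,\omega_0$. Therefore $\sigma^*\lambda=\zeta^{-1}\lambda$, where $\zeta=\psi(\sigma)$ is a primitive
$n$-th root of unity. This means that $a=0$ and $a_{k+1}=\zeta a_k$ for all $k$. Hence $C=C_n$ and $S'\cong S'_n$.
\end{proof}

\end{document}
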